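\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.1in]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{Lemma}{Lemma}[section]
\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}[Lemma]{Proposition}
\newtheorem{Remark}[Lemma]{Remark}
\newenvironment{Proof}[1][Proof]%
 {\begin{trivlist}\item[]{\textbf{#1.} }}%
 {\hspace*{\fill}$\rule{.4\baselineskip}{.4\baselineskip}$\end{trivlist}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\caL}{\mathcal{L}}
\newcommand{\caO}{\mathcal{O}}
\newcommand{\caT}{\mathcal{T}}
\newcommand{\rmd}{\,\mathrm{d}}
\newcommand{\rme}{\mathrm{e}}
\newcommand{\rmi}{\mathrm{i}}
\newcommand{\mrF}{\mathrm{F}}
\newcommand{\veps}{\varepsilon}
\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{\bf Undulated Bilayers in the Planar Functionalized Cahn-Hilliard Equation via an Energy Estimate}
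\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Promislow and Wu showed that a small inhomogeneity in a parameter of the functionalized Cahn-Hilliard equation makes the width of a flat bilayer oscillate, with an amplitude that decays over $\caO(\veps^{-1/2})$ bilayer widths. We give a short proof. On even functions, the quadratic form of the linearization agrees with a perfect square plus a positive constant, up to a relative error $\caO(\sqrt\veps)$. This one estimate inverts the linearization and identifies the undulation, with no reduction of the nonlinear equation. The argument admits larger inhomogeneities and gives a smaller remainder. It also supplies a small far-field term, absent from the original statement, which we show to be necessary when the Lagrange multiplier is non-zero.
\end{abstract}

\hrule

\section{Undulations near defects of amphiphilic bilayers}

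The functionalized Cahn-Hilliard (FCH) free energy \cite{PWe09} descends from the microemulsion models of \cite{TS87,GS90,GG94}. In its strong scaling, it assigns to a density $u$ of amphiphilic molecules the value
\[
\int\frac12\left(\veps^2\Delta u-W'(u)\right)^2-\veps\left(\eta_1\frac{\veps^2}{2}|\nabla u|^2+\eta_2W(u)\right)\rmd x,\qquad 0<\veps\ll1.
\]
The smooth double well $W$ has non-degenerate minima at $0$ and $u_+>0$, with $W(0)=0>W(u_+)$. Critical points under a mass constraint, with multiplier $\gamma$, solve
\begin{equation}\label{e:FCH}
\left(\veps^2\Delta-W''(u)+\veps\eta_1\right)\left(\veps^2\Delta u-W'(u)\right)+\veps\eta_dW'(u)=\veps\gamma,\qquad \eta_d:=\eta_1-\eta_2.
\end{equation}
In experiments on diblock copolymers, the thickness of an extended structure oscillates over a long distance behind a defect \cite{JB04}. Promislow and Wu \cite{PW21} modelled the defect by letting $\eta_2$ vary along a flat bilayer in $\R^2$, and constructed solutions of \eqref{e:FCH} with this behavior. Our purpose is to give a simpler construction.

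\paragraph{Flat bilayers and the pearling parameter.}
Let $u_0(r)$ be the even, positive solution of $u_0''=W'(u_0)$ that is homoclinic to $0$. It decays exponentially, and $ru_0'(r)<0$ for $r\neq0$. The kernel of
\[
\caL_0:=\partial_r^2-W''(u_0)
\]
is spanned by $u_0'$, which is odd and has one zero. By Sturm-Liouville theory, the spectrum of $\caL_0$ on even functions therefore consists of a simple eigenvalue $\lambda_0>0$ and a subset of $(-\infty,-\nu]$, for some $\nu>0$. We denote by $\psi_0>0$ the $L^2$-normalized eigenfunction of $\lambda_0$.

Profiles with a non-zero limit belong to the spaces $Y^k:=H^k_{\rm even}(\R)\oplus\R$, where the second summand consists of the constant functions. The operator $\caL_0$ is invertible on decaying even functions and multiplies the constant part by $-W''(0)$, so it is an isomorphism $Y^{k+2}\to Y^k$. We fix $\eta_1,\eta_{2,0},\gamma\in\R$ and put $\eta_{d,0}:=\eta_1-\eta_{2,0}$. Flat bilayers were constructed in \cite{DHPW14}; we include a proof because we need their dependence on parameters.

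\begin{Theorem}[cf.\ \cite{DHPW14}, Theorem 3.1]\label{t:bilayer}
For $(\veps,\eta)$ near $(0,\eta_{d,0})$, the equation
\begin{equation}\label{e:ODE}
\left(\partial_r^2-W''(u)+\veps\eta_1\right)\left(\partial_r^2u-W'(u)\right)+\veps\eta W'(u)-\veps\gamma=0
\end{equation}
has a unique solution $u_h(\cdot\,;\veps,\eta)$ near $u_0$ in $Y^4$. There is a smooth $Y^4$-valued function $u_2$ such that
\begin{equation}\label{e:uh}
u_h=u_0+\veps\caL_0^{-2}\left(\gamma-\eta W'(u_0)\right)+\veps^2u_2(\veps,\eta).
\end{equation}
\end{Theorem}
\begin{Proof}
The left side of \eqref{e:ODE} is a smooth map $Y^4\times\R^2\to Y^0$. For $\veps=0$ and every $\eta$ it vanishes at $u_0$, where its derivative $\caL_0^2$ is invertible. Apply the implicit function theorem and Taylor's formula in $\veps$.
\end{Proof}

The limit $u_\infty(\veps,\eta)=\caO(\veps)$ of $u_h$ as $|r|\to\infty$ satisfies
\begin{equation}\label{e:uinf}
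\left(W''(u_\infty)-\veps(\eta_1-\eta)\right)W'(u_\infty)=\veps\gamma,
\end{equation}
so it vanishes if $\gamma=0$. With
\[
V_0:=\eta_{d,0}W''(u_0)-W'''(u_0)\,\caL_0^{-1}\left(\gamma-\eta_{d,0}W'(u_0)\right),
\]
the pearling parameter of \cite{PW15} and the coupling constant of \cite{PW21} are
\begin{equation}\label{e:alpha}
\alpha_0:=-\frac1{4\lambda_0^2}\int_\R V_0\psi_0^2\rmd r,\qquad \beta_0:=\int_\R W'(u_0)\psi_0\rmd r.
\end{equation}
Periodically pearled bilayers arise for $\alpha_0>0$, see \cite{PW15}. Undulations belong to the case $\alpha_0<0$.

\paragraph{The response to an inhomogeneity.}
We use the inner coordinates $(t,r)=(\sqrt{\lambda_0}\,x_1/\veps,\,x_2/\veps)$ and take
\[
\eta_2=\eta_{2,0}+\delta\xi(t),\qquad\text{that is,}\qquad \eta_d(t)=\eta_{d,0}-\delta\xi(t).
\]
Here $\xi$ is smooth and $\xi'(t)=0$ for $|t|>T$; the limits $\xi(\pm\infty)$ may differ. With $D:=\partial_r^2+\lambda_0\partial_t^2$, equation \eqref{e:FCH} reads
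\begin{equation}\label{e:F}
\mrF(u):=\left(D-W''(u)+\veps\eta_1\right)\left(Du-W'(u)\right)+\veps\eta_d(t)W'(u)-\veps\gamma=0.
\end{equation}
The amplitude $|\Xi_1|$ and phase $\Theta_1$ of the inhomogeneity are given by
\[
\Xi_{\rme,1}:=-\int_\R\xi'(t)\sin t\rmd t,\qquad \Xi_{\mathrm o,1}:=\int_\R\xi'(t)\cos t\rmd t,\qquad \Xi_{\rme,1}-\rmi\,\Xi_{\mathrm o,1}=|\Xi_1|\rme^{\rmi\Theta_1}.
\]
We write $\langle t\rangle:=\sqrt{1+t^2}$.

\begin{Theorem}\label{t:main}
Assume $\alpha_0<0$, and fix any function $A(\veps)=1+\caO(\veps)$. There are $\veps_0,\delta_0,C>0$ such that, for $0<\veps<\veps_0$ and $|\delta|\leq\delta_0\veps^{5/8}$, equation \eqref{e:F} has a solution, even in $r$, of the form
\begin{equation}\label{e:main}
u_n(t,r)=u_h\bigl(r;\veps,\eta_d(t)\bigr)+\Phi(t,r)+b(t)+\rho(t,r).
\end{equation}
The undulation is
\begin{equation}\label{e:Phi}
\Phi(t,r):=\frac{\beta_0|\Xi_1|}{4\lambda_0^2\sqrt{-\alpha_0}}\,\delta\sqrt\veps\;\rme^{-\sqrt{-\alpha_0\veps}\,\langle t\rangle}\cos\bigl(A(\veps)t+\Theta_1\bigr)\psi_0(r),
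\end{equation}
the remainders satisfy
\begin{equation}\label{e:errors}
\|\rho\|_{H^4(\R^2)}\leq C\left(|\delta|\veps^{3/4}+\delta^2\veps^{-1/4}\right),\qquad \|b\|_{H^4(\R)}\leq C|\delta|\veps^2,
\end{equation}
and $b=0$ if $\gamma=0$. The same holds with $|t|$ in place of $\langle t\rangle$, if $\rho$ is measured in $H^4(\{t\neq0\})$.
\end{Theorem}

In particular, $u_n$ tends to the flat bilayers $u_h(r;\veps,\eta_d(\pm\infty))$ as $t\to\pm\infty$, and to $u_\infty(\veps,\eta_d(t))+b(t)$ as $|r|\to\infty$. In the original variables, the decay rate of $\Phi$ is $\sqrt{-\alpha_0\lambda_0/\veps}$ and its wavenumber is $\sqrt{\lambda_0}A(\veps)/\veps$.

The main result of Promislow and Wu, \cite[Theorem 2]{PW21}, has the range $|\delta|<\delta_0\veps^q$ with $q>3/4$, the error $\caO(|\delta|\veps^{3/4}+\delta^2\veps^{-1/2})$, and one particular choice of $A=1+\caO(\veps)$. Theorem \ref{t:main} covers all three. Their hypotheses $|\Xi_1|>0$ and $\beta_0\neq0$ serve only to make $\Phi$ non-zero. They verify the second under a sign condition on $W'''$, but it always holds.

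\begin{Lemma}
For every well $W$ as above, $\beta_0<0$.
\end{Lemma}
\begin{Proof}
We use the standard identity $\caL_0(ru_0')=2u_0''=2W'(u_0)$; see for instance \cite{Chen24} for its heteroclinic form. Pairing it with $\psi_0$ gives $2\beta_0=\lambda_0\int ru_0'\psi_0\rmd r<0$.
\end{Proof}

\begin{Remark}\rm
The statement printed in \cite{PW21} needs three amendments, which are built into Theorem \ref{t:main}.
\begin{enumerate}
\item Its envelope is printed with $x_1$ where the proof has $|x_1|$. The resulting leading term is not $H^4$ across $t=0$. One must either round the corner or take the norm on the two half-planes, and we prove both versions.
\item It has no term $b$, either in the expansion or in the limit $|r|\to\infty$. This is correct for $\gamma=0$. For $\gamma\neq0$, no solution with a remainder in $H^4(\R^2)$ exists unless $b$ is included; see Remark \ref{r:b}. By \eqref{e:errors}, $b$ can be absorbed into $\rho$ on the strip $|r|<\veps^{-5/2}$.
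\item Both $\eta_1-\eta_2$ and $\eta_2-\eta_1$ are called $\eta_d$ there. We use the first; the second amounts to renaming $\eta_{d,0}$ and changing the sign of $\delta$. With the phase written as $+\Theta_1$, the angle of the vector $(\Xi_{\rme,1},\Xi_{\mathrm o,1})$ must be measured clockwise.
\end{enumerate}
\end{Remark}

\paragraph{Method and earlier work.}
The only earlier proof known to us is that of \cite{PW21}. It performs a nonlinear Lyapunov-Schmidt reduction, expands the implicitly defined hyperbolic component and its derivative, and solves the reduced equation by a rescaled contraction. From that paper we take the modulated bilayer as first approximation, the restriction to even functions, and the use of a one-dimensional Green's function. We use none of its results.

We replace the reduction by one inequality for quadratic forms, Lemma \ref{l:form}, which lets us invert the full linearization. That the pearling modes are coercive at order $\veps$ under a pearling stability condition is known: Chen and Promislow prove it for closed interfaces \cite[Lemma 4.9]{CP20}, building on \cite{DHPW14,HP15,KP18}. Comparing operators through their forms is also classical \cite{Kato}. The observation made here is that the comparison has relative error $\caO(\sqrt\veps)$, exactly the accuracy that \eqref{e:errors} requires. No perturbed eigenvalues or eigenfunctions are needed.

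\section{Linear response of the flat bilayer}\label{s:linear}

From now on $\alpha_0<0$, the parameters $\veps>0$ and $|\delta|$ are small, and constants are independent of them. Let $X^k$ be the space of real functions in $H^k(\R^2)$ that are even in $r$, with norm $\|\cdot\|_k$. We write $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$ for the norm and inner product of $L^2(\R^2)$. Set
\[
\bar u:=u_h(\cdot\,;\veps,\eta_{d,0}),\qquad S:=\caL_0+\lambda_0\partial_t^2,\qquad B:=\sqrt{-\alpha_0\veps}.
\]
For $\delta=0$, the linearization of $\mrF$ at $\bar u$ is
\[
L:=(S+\veps a+\veps\eta_1)(S+\veps a)+\veps V,
\]
where
\[
a:=\frac{W''(u_0)-W''(\bar u)}{\veps},\qquad V:=\eta_{d,0}W''(\bar u)-W'''(\bar u)\,\frac{\bar u''-W'(\bar u)}{\veps}.
\]
By \eqref{e:uh}, $a$ is bounded in $C^2_b$ and $V=V_0+\caO(\veps)$ in $L^\infty$. We compare $L$ with
\[
M:=S^2+4\lambda_0^2B^2,\qquad\text{using the norm}\qquad \|v\|_E^2:=\|Sv\|^2+4\lambda_0^2B^2\|v\|^2=\langle Mv,v\rangle.
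\]
Each of $L$ and $M$ equals $D^2$ plus a symmetric second-order operator with uniformly bounded coefficients. Both are therefore self-adjoint on $X^0$ with domain $X^4$, and
\begin{equation}\label{e:elliptic}
\|v\|_4\leq C(\|Lv\|+\|v\|),\qquad \|v\|_4\leq C(\|Mv\|+\|v\|),\qquad \|(L-M)v\|\leq C\veps\|v\|_2.
\end{equation}
The orthogonal projections $Pv:=\psi_0\int_\R v\psi_0\rmd r$ and $Q:=I-P$ commute with $S$, and $S\leq-\nu$ on the range of $Q$. Since also $\|v\|_2\leq C(\|Sv\|+\|v\|)$, we have
\begin{equation}\label{e:E}
\|Sv\|+\|Qv\|+\sqrt\veps\,\|v\|_2\leq C\|v\|_E.
\end{equation}

\begin{Lemma}\label{l:form}
For all $v,w\in X^4$,
\[
|\langle(L-M)v,w\rangle|\leq C\sqrt\veps\,\|v\|_E\|w\|_E.
\]
\end{Lemma}
\begin{Proof}
With $Z:=V_0+4\lambda_0^2\alpha_0$, expanding the product in $L$ gives
\[
\langle(L-M)v,w\rangle=\veps\langle Sv,(a+\eta_1)w\rangle+\veps\langle av,Sw\rangle+\veps\langle Zv,w\rangle+\caO(\veps^2)\|v\|\|w\|.
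\]
The definition \eqref{e:alpha} of $\alpha_0$ says that $PZP=0$. Hence
\[
\langle Zv,w\rangle=\langle ZQv,w\rangle+\langle ZPv,Qw\rangle.
\]
Every term of order $\veps$ now contains an $S$ or a $Q$, so by \eqref{e:E} it loses at most one factor $\veps^{-1/2}$. The last term is $\caO(\veps)\|v\|_E\|w\|_E$.
\end{Proof}

\begin{Proposition}\label{p:inverse}
The operator $L:X^4\to X^0$ is invertible, and for all $f\in X^0$,
\[
\|L^{-1}f\|_4\leq C\veps^{-1}\|f\|,\qquad \|L^{-1}f-M^{-1}f\|_4\leq C\langle M^{-1}f,f\rangle^{1/2}.
\]
\end{Proposition}
\begin{Proof}
For small $\veps$, Lemma \ref{l:form} gives $\langle Lv,v\rangle\geq\frac12\|v\|_E^2\geq2\lambda_0^2B^2\|v\|^2$. Self-adjointness and \eqref{e:elliptic} yield invertibility and the first bound.

Now put $v:=M^{-1}f$ and $z:=L^{-1}f-v$, so that $Lz=(M-L)v$. Then
\[
\tfrac12\|z\|_E^2\leq\langle Lz,z\rangle\leq C\sqrt\veps\,\|v\|_E\|z\|_E,
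\]
and \eqref{e:E} gives $\|z\|\leq C\|v\|_E$. Moreover $\|Lz\|\leq C\veps\|v\|_2\leq C\|v\|_E$. By \eqref{e:elliptic}, $\|z\|_4\leq C\|v\|_E$, and $\|v\|_E^2=\langle M^{-1}f,f\rangle$.
\end{Proof}

For a forcing localized in $t$, we can read off the response from the Green's function of $M$ on the range of $P$.

\begin{Lemma}\label{l:response}
Fix $f\in X^0$ such that $g(t):=\int_\R f\psi_0\rmd r$ is smooth and supported in $[-T,T]$. Let $c(t):=\int_\R\cos(t-s)g(s)\rmd s$. Then
\[
\left\|L^{-1}f-\frac{\rme^{-B\langle t\rangle}}{4\lambda_0^2B}\,c(At)\,\psi_0\right\|_4\leq C\veps^{-1/4}.
\]
The same bound holds in $H^4(\{t\neq0\})$ with $|t|$ in place of $\langle t\rangle$.
\end{Lemma}
\begin{Proof}
On the range of $Q$ we have $M\geq\nu^2$, so $\|M^{-1}Qf\|_4\leq C$. On the range of $P$, the operator $M$ acts as $\lambda_0^2[(1+\partial_t^2)^2+4B^2]$. Let $\kappa:=\sqrt{1+2\rmi B}=1+\rmi B+\caO(B^2)$. The Green's function of $\partial_t^2+\kappa^2$ is $\rme^{\rmi\kappa|t|}/(2\rmi\kappa)$, and $(x^2+4B^2)^{-1}=-(2B)^{-1}\operatorname{Im}(x+2\rmi B)^{-1}$ for real $x$. Therefore
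\[
M^{-1}Pf=\lambda_0^{-2}(G*g)\psi_0,\qquad G(t):=\frac1{4B}\operatorname{Re}\frac{\rme^{\rmi\kappa|t|}}{\kappa}.
\]
Since $|G|\leq1/(4B)$ and $g\in L^1$, we get $\langle M^{-1}f,f\rangle\leq C/B$. Proposition \ref{p:inverse} then gives
\begin{equation}\label{e:LG}
\|L^{-1}f-\lambda_0^{-2}(G*g)\psi_0\|_4\leq CB^{-1/2}.
\end{equation}

Write $h_1\simeq h_2$ if $|h_1-h_2|\leq C\rme^{-B|t|/2}$. Uniformly in $|s|\leq T$,
\[
G(t-s)\simeq\frac{\rme^{-B|t-s|}}{4B}\cos(t-s)\simeq\frac{\rme^{-B\langle t\rangle}}{4B}\cos(t-s).
\]
The first step uses the expansion of $\kappa$ and the bound $B|t|\leq C\rme^{B|t|/4}$. The second uses $\bigl||t-s|-\langle t\rangle\bigr|\leq T+1$. Consequently, for $0\leq j\leq4$,
\[
\partial_t^j(G*g)=G*g^{(j)}\simeq\frac{\rme^{-B\langle t\rangle}}{4B}\,c^{(j)}(t)\simeq\partial_t^j\left[\frac{\rme^{-B\langle t\rangle}}{4B}\,c(At)\right].
\]
In the last step, any derivative falling on the exponential produces a factor $\caO(B)$. Also $|A^jc^{(j)}(At)-c^{(j)}(t)|\leq CB^2(1+|t|)$, because $c$ is a sinusoid and $A=1+\caO(B^2)$. These estimates remain valid with $|t|$ in place of $\langle t\rangle$ when $t\neq0$.

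Finally, $\|\rme^{-B|t|/2}\|_{L^2(\R)}=(2/B)^{1/2}=\caO(\veps^{-1/4})$ and $\psi_0\in H^4(\R)$, so the lemma follows from \eqref{e:LG}.
\end{Proof}

\section{Construction of undulated bilayers}\label{s:nonlinear}

Write $Ju:=(u,\nabla u,\nabla^2u)$. The expression $\mrF(u)-D^2u$ is a smooth function of $\veps$, $\eta_d(t)$ and $Ju$. So for $u$ and $\tilde u$ in a bounded subset of $C^2_b$, the linearization $\mrF'$ obeys the pointwise bounds
\begin{equation}\label{e:Lip}
|(\mrF'(u)-\mrF'(\tilde u))v|\leq C|J(u-\tilde u)|\,|Jv|,\qquad |(\mrF'(\bar u)-L)v|\leq C\veps|\delta|\,|v|.
\end{equation}
Together with the embedding $H^4\subset C^2_b$, valid on $\R$ and on $\R^2$, this is all we need to know about the nonlinearity.

The modulated bilayer and its far field are
\[
U(t,r):=u_h(r;\veps,\eta_d(t)),\qquad U_\infty(t):=u_\infty(\veps,\eta_d(t)).
\]
By \eqref{e:uh},
\begin{equation}\label{e:U}
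U=\bar u+\veps\delta\,\xi(t)y(r)+\veps^2\delta\,U_2(t,r),\qquad y:=\caL_0^{-2}W'(u_0)\in H^4(\R),
\end{equation}
where $U_2(t,\cdot)$ and each of its $t$-derivatives are uniformly bounded in $Y^4$. The leading part of the residual of $U$ will be $\veps\delta f$, where
\[
f:=\lambda_0^2\,\xi^{(4)}y+2\lambda_0\,\xi''\caL_0y\in X^0.
\]

\begin{Lemma}\label{l:residual}
There is $b\in H^4(\R)$, a function of $t$ that vanishes if $\gamma=0$, such that
\[
\|b\|_{H^4(\R)}+\|\mrF(U+b)-\veps\delta f\|\leq C\veps^2|\delta|.
\]
\end{Lemma}
\begin{Proof}
For each $t$, the profile $U(t,\cdot)$ solves \eqref{e:ODE} with $\eta=\eta_d(t)$. Only terms with $t$-derivatives survive in $\mrF(U)$:
\begin{equation}\label{e:FU}
\mrF(U)=\lambda_0^2U_{tttt}+\lambda_0\left(2\partial_r^2-2W''(U)+\veps\eta_1\right)U_{tt}-\lambda_0W'''(U)U_t^2.
\end{equation}
The same formula holds for $U_\infty$. By \eqref{e:U}, the function $\mrF(U)-\veps\delta f$ is $\caO(\veps^2|\delta|)$ in $Y^0$, uniformly in $t$, and it vanishes for $|t|>T$. Its constant part is $\mrF(U_\infty)$. Thus
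\begin{equation}\label{e:split}
\|\mrF(U_\infty)\|_{L^2(\R)}+\|\mrF(U)-\mrF(U_\infty)-\veps\delta f\|\leq C\veps^2|\delta|.
\end{equation}
If $\gamma=0$, then $U_\infty=0$ and $\mrF(U_\infty)=0$, and we take $b=0$.

In general we choose $b$ so that $\mrF(U_\infty+b)=0$. The operator $L_\infty:=(\lambda_0\partial_t^2-W''(0))^2$ is an isomorphism $H^4(\R)\to L^2(\R)$. By \eqref{e:Lip} with $\tilde u=0$, we have $\mrF'(U_\infty+b)=L_\infty+\caO(\veps+\|b\|_{H^4})$ between these spaces. So $b\mapsto b-L_\infty^{-1}\mrF(U_\infty+b)$ has Lipschitz constant at most $\frac12$ on a small fixed ball about $0$, and it moves $0$ by $\caO(\veps^2|\delta|)$. It has a fixed point $b$ of that size. For this $b$,
\[
\mrF(U+b)=\mrF(U)-\mrF(U_\infty)+\int_0^1\bigl(\mrF'(U+sb)-\mrF'(U_\infty+sb)\bigr)b\rmd s.
\]
The integrand is at most $C|J(U-U_\infty)|\,|Jb|$, and $J(U-U_\infty)$ is bounded in $L^2(\mathrm{d}r)$ uniformly in $t$. The integral is therefore $\caO(\veps^2|\delta|)$ in $L^2(\R^2)$, and \eqref{e:split} completes the proof.
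\end{Proof}

\begin{Remark}\label{r:b}\rm
The term $b$ cannot be dropped when $\gamma\delta\neq0$ and $\xi$ is not constant. Suppose that $\mrF(u)=0$ with $u-U\in H^4(\{t\neq0\})$. Then $\mrF(U)=\mrF(U)-\mrF(u)\in L^2(\R^2)$. By \eqref{e:split}, $\mrF(U_\infty)$ lies in $L^2(\R^2)$ as well, and since it is independent of $r$, it vanishes. By \eqref{e:FU}, $z=U_\infty$ then solves
\[
\lambda_0z^{(4)}+(\veps\eta_1-2W''(z))z''-W'''(z)(z')^2=0.
\]
Constants solve this ODE, and $z$ is constant for $t<-T$, so $z$ is constant everywhere. As $\gamma\neq0$, equation \eqref{e:uinf} forces $\eta_d$ to be constant, a contradiction.
\end{Remark}

\begin{Proof}[Proof of Theorem \ref{t:main}]
The function $U+b+v$ solves \eqref{e:F} exactly when $v$ is a fixed point of
\[
\caT:X^4\to X^4,\qquad \caT(v):=v-L^{-1}\mrF(U+b+v).
\]
We first compute $\caT(0)$. Since $\caL_0\psi_0=\lambda_0\psi_0$, the function $g$ of Lemma \ref{l:response} is $\beta_0(\xi^{(4)}+2\xi'')$. Integration by parts gives
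\[
c(t)=\beta_0\int_\R\cos(t-s)\xi''(s)\rmd s=-\beta_0\int_\R\sin(t-s)\xi'(s)\rmd s=-\beta_0|\Xi_1|\cos(t+\Theta_1).
\]
Lemma \ref{l:response} thus says that $\|\veps\delta L^{-1}f+\Phi\|_4\leq C|\delta|\veps^{3/4}$. By Lemma \ref{l:residual} and Proposition \ref{p:inverse}, the rest of the residual contributes $\caO(\veps|\delta|)$. Hence
\begin{equation}\label{e:T0}
\|\caT(0)-\Phi\|_4\leq C|\delta|\veps^{3/4}.
\end{equation}

Next, $\caT'(v)=L^{-1}(L-\mrF'(U+b+v))$ and $\|U+b-\bar u\|_{C^2}\leq C\veps|\delta|$. For $\|v\|_{C^2}\leq1$, Proposition \ref{p:inverse} and \eqref{e:Lip} give
\begin{equation}\label{e:DT}
\|\caT'(v)\|_{X^4\to X^4}\leq C\left(|\delta|+\veps^{-1}\|v\|_{C^2}\right).
\end{equation}
From \eqref{e:Phi} we have $\|\Phi\|_{C^2}\leq C|\delta|\veps^{1/2}$ and $\|\Phi\|_4\leq C|\delta|\veps^{1/4}$. Integrating \eqref{e:DT} along the segment from $0$ to $\Phi$ and using \eqref{e:T0}, we obtain a constant $C_1$ such that
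\[
\|\caT(\Phi)-\Phi\|_4\leq C_1\left(|\delta|\veps^{3/4}+\delta^2\veps^{-1/4}\right)=:R/2.
\]
On the closed ball of radius $R$ about $\Phi$ in $X^4$, we have $\|v\|_{C^2}\leq C(|\delta|\veps^{1/2}+R)$. For $|\delta|\leq\delta_0\veps^{5/8}$ and $\delta_0$ small, \eqref{e:DT} therefore gives
\[
\|\caT'(v)\|_{X^4\to X^4}\leq C\left(|\delta|\veps^{-1/2}+\delta^2\veps^{-5/4}\right)\leq C(\delta_0+\delta_0^2)\leq\tfrac12.
\]
So $\caT$ is a contraction of this ball into itself. Its fixed point $v=\Phi+\rho$ satisfies $\|\rho\|_4\leq R$, which proves \eqref{e:main} and \eqref{e:errors}.

By the two forms of Lemma \ref{l:response}, replacing $\langle t\rangle$ by $|t|$ changes $\Phi$ by $\caO(|\delta|\veps^{3/4})$ in $H^4(\{t\neq0\})$. This proves the last assertion.
\end{Proof}

\end{document}
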